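\documentclass[amsmath,amssymb,aps,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qEA}{q_{\text{EA}}}
\newcommand{\qm}{q_{\text{med}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Negativity of Spin-Glass Superposition States from the Parisi Order Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an equal superposition of two spin configurations, the average single-spin negativity falls linearly with the Edwards-Anderson (EA) order parameter. We determine what replaces this law when all $2^N$ configurations of the Sherrington-Kirkpatrick (SK) model are superposed with their Gibbs weights and the state evolves under the SK Hamiltonian. We first prove a Parisi-type formula for the R\'enyi entropies of order $0<n<1$ of any macroscopic block of SK spins, at every temperature. The order $n=1/2$ gives the exact late-time volume-law coefficient of the logarithmic negativity for all blocks below an explicit fraction of the system, and an upper bound for the other blocks. For a small fraction, the negativity per spin is an explicit functional of the Parisi order parameter. Measured in bits, it lies between $1-\qEA$ and $\log_2(1+\sqrt{1-\qm})$, where $\qm$ is the median overlap. It equals one bit exactly in the paramagnetic phase, and it strictly exceeds the linear law throughout the spin-glass phase.
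\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A spin glass freezes into one of many competing configurations, and its order is measured by the overlap between them~\cite{EA,SK}. In the infinite-range SK model the overlap has a whole distribution, encoded in the Parisi order parameter~\cite{Parisi,Guerra,Talagrand}. When the configurations are superposed coherently, the uncertainty about which one is realized can turn into entanglement. It is then natural to ask how much entanglement a given amount of glassy order permits.

Tuncer and Kad{\i}o\u{g}lu~\cite{TK} answered this question for equally weighted superposition states (SSs) of two configurations. They found that the normalized negativity between one spin and the rest, averaged over the spins, is
\begin{equation}
\mathcal N=1-\qEA/q_{\max}.
\label{eq:TK}
\end{equation}
Here $q_{\max}=1$ for Pauli spins, which we use throughout. If the two configurations differ on at least two sites, each such site carries one bit of logarithmic negativity and every other site carries none. Equation~(\ref{eq:TK}) thus says that there are $1-\qEA$ bits per spin. It involves two configurations and single-spin cuts, and it does not depend on the couplings or on a temperature.

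Superpositions of all configurations with Boltzmann weights are known as Rokhsar-Kivelson or Jastrow states~\cite{RK,Stephan}. Their entanglement has been studied for the uncorrelated weights of the random energy model with random signs~\cite{Chen,Piemontese}. Recently, exact one- and two-spin results were obtained for Ising weights on trees and random regular graphs~\cite{DeSimone}. For ground states of quantum spin glasses, there is variational evidence of a volume law~\cite{Schindler} and a proof of extensive entanglement depth~\cite{Mourrat}. These works do not give the coefficient of a volume law in terms of the Parisi order parameter, and we know of no earlier result that does.

We obtain such a coefficient for the Gibbs-weighted SS of the SK model. The main step is to solve a classical SK model in which a fraction of the spins is slow and is held at a higher temperature than the rest. Nested averages of this kind appear in partial annealing~\cite{DFM}. The closest rigorous result is the multi-scale Parisi formula of Contucci and Mingione~\cite{CM}, where the slow variables are Gaussian disorder. In our problem they are the interacting spins themselves. We take from Ref.~\cite{CM} the idea of representing a nested average by a level of a Ruelle cascade, and from Ref.~\cite{Multi} the idea of synchronizing two overlaps. The proof follows Guerra's interpolation~\cite{Guerra} and the cavity scheme of Refs.~\cite{ASS,Book}. The passage to the negativity adapts a truncation argument of Haagerup and Musat~\cite{HM}.

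Section~\ref{sec:model} defines the states and recalls the Parisi solution. Section~\ref{sec:renyi} gives the formula for the block entropies. Section~\ref{sec:neg} gives the negativity and its relation to $\qEA$, and Sec.~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Model}\label{sec:model}

The Hamiltonian of $N$ spins is
\begin{equation}
\hat H=-\sum_{i<j}J_{ij}\hat\sigma_i^z\hat\sigma_j^z ,
\end{equation}
where the $J_{ij}=J_{ji}$ are independent centered Gaussians of variance $1/N$ and $J_{ii}=0$. Let $H(\sigma)$ be its eigenvalue on the configuration $\sigma\in\{\pm1\}^N$, and let $\mu(\sigma)=e^{-\beta H(\sigma)}/Z$ be the Gibbs measure at inverse temperature $\beta>0$. We study the SS
\begin{equation}
|\psi_t\rangle=e^{-it\hat H}\sum_\sigma\sqrt{\mu(\sigma)}\,|\sigma\rangle .
\label{eq:state}
\end{equation}
All its local moments $\langle\hat\sigma^z_i\rangle$ vanish by spin-flip symmetry. The order parameter of Ref.~\cite{TK} is built from these moments, so it is zero for this state even in the glass phase.

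Split the sites into a block $A$ and its complement $B$, chosen independently of the couplings, with $|A|/N\to\alpha$. Write $\sigma=(a,b)$ and
\begin{equation}
Z(a)=\sum_b e^{-\beta H(a,b)},\qquad \mu_A(a)=\frac{Z(a)}{Z},\qquad \mu(b|a)=\frac{\mu(a,b)}{\mu_A(a)} .
\end{equation}
For a pure state $\rho$ with coefficient matrix $\psi=(\psi_{ab})$, the logarithmic negativity~\cite{Vidal} is
\begin{equation}
\mathcal E_A=\ln\|\rho^{T_A}\|_1=2\ln\|\psi\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

\textit{Parisi solution}. An order parameter $x$ is the distribution function of a probability measure on $[0,1]$. Let $\Phi^\beta_x(q,y)$ solve
\begin{equation}
\partial_q\Phi+\frac{\beta^2}{2}\left(\Phi''+x(q)\,\Phi'^2\right)=0,\qquad \Phi(1,y)=\ln 2\cosh y,
\label{eq:PDE}
\end{equation}
where primes denote $y$-derivatives. The solution is even and convex in $y$, has $|\Phi'|\le1$, and has bounded higher $y$-derivatives. It is Lipschitz in $x$ for the $L^1$ norm, and It\^o's formula applies to it~\cite{Guerra,ACprop,JT}. The Parisi formula~\cite{Guerra,Talagrand} states that
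\begin{equation}
\frac{\ln Z}{N}\to F(\beta)=\min_x\mathcal P(x),\qquad
\mathcal P(x)=\Phi^\beta_x(0,0)-\frac{\beta^2}{2}\int_0^1 q\,x(q)\,dq .
\end{equation}
The minimizer $x_\beta$ is unique~\cite{ACunique}, and $x_\beta\equiv1$ if and only if $\beta\le1$~\cite{ALR,Toninelli}. The EA order parameter and the median overlap are
\begin{equation}
\qEA=\min\{q:x_\beta(q)=1\},\qquad \qm=\min\{q:x_\beta(q)\ge 1/2\}.
\end{equation}

\section{Block Entropies of the Gibbs-Weighted Superposition States}\label{sec:renyi}

The R\'enyi entropy of the block is $S_n(A)=(1-n)^{-1}\ln\sum_a\mu_A(a)^n$. For $0<n<1$, it is governed by $\sum_aZ(a)^n$. This is the partition function of a system in which $B$ equilibrates at inverse temperature $\beta$, while $A$ moves slowly at inverse temperature $n\beta$. A slow spin will be described by
\begin{equation}
\Psi_x(q,y)=\frac1n\,\Phi^{n\beta}_{\min(x/n,1)}(q,ny)+\frac{\beta^2}{2}\int_q^1\big(x(s)-n\big)_+\,ds .
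\label{eq:Psi}
\end{equation}
We set $V_x=\Psi_x-\Phi^\beta_x$ and
\begin{equation}
F(\alpha,n,\beta)=\min_x\big[\mathcal P(x)+\alpha V_x(0,0)\big].
\label{eq:F}
\end{equation}
The minimum exists because the functional is continuous and the order parameters form a compact subset of $L^1$.

\begin{theorem}\label{th:1}
For every $\beta>0$, $0<n<1$ and $0\le\alpha\le1$, almost surely and in expectation,
\begin{equation}
\frac1{nN}\ln\sum_aZ(a)^n\to F(\alpha,n,\beta).
\end{equation}
Consequently,
\begin{equation}
\frac{S_n(A)}{N}\to\frac{n}{1-n}\big[F(\alpha,n,\beta)-F(\beta)\big].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:A}. It shows that a slow spin is summed at the level $x=n$ of the Parisi tree, whereas a fast spin is summed at the leaves.

\textit{Doubled states}. In the state $\sum_\sigma\sqrt{\mu(\sigma)}|\sigma\rangle|\sigma\rangle$, the reduced density matrix of a block $A$ of the first copy is diagonal, with entries $\mu_A(a)$. Theorem~\ref{th:1} therefore gives its R\'enyi entanglement entropies for all $\alpha$ and all $0<n<1$. The case $n=1/2$ is its logarithmic negativity, with density
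\begin{equation}
e(\alpha,\beta)=F(\alpha,\tfrac12,\beta)-F(\beta).
\label{eq:e}
\end{equation}

\textit{High temperature}. Uniformly in $x$, we have $\Phi^\beta_x(0,0)=\ln2+\beta^2/2+O(\beta^4)$. For $n=1/2$, the part of Eq.~(\ref{eq:F}) that depends on $x$ is then $\frac{\beta^2}{2}\int_0^1[\alpha(x-\frac12)_+-qx]\,dq$, up to $O(\beta^4)$. It is minimized by $x=1/2$ for $q<\alpha$ and $x=1$ for $q\geq\alpha$, which gives
\begin{equation}
e(\alpha,\beta)=\alpha\ln2-\alpha^2\beta^2/8+O(\beta^4).
\end{equation}

\section{Negativity as a Witness of Spin-Glass Order}\label{sec:neg}

\textit{Macroscopic blocks}. The state~(\ref{eq:state}) has no second copy, so only $B$ can remove the coherences of $A$. This requires $B$ to retain enough entropy. We express the requirement through the function $f(s,s')=s'F(\alpha,s'/s,\beta/s')$, defined for $s>s'>0$:
\begin{equation}
f(2+u,1-u)<f(2,1)\quad\text{for some }u\in(0,1).
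\label{eq:C}
\end{equation}
Let $h(y)=\ln2\cosh y-y\tanh y$ be the entropy of one spin in a field $y$. Let $\alpha_0(\beta)$ be the unique root in $(0,1/2)$ of
\begin{equation}
\alpha\ln2=(1-\alpha)\,h\!\left(\frac{2\beta}{\sqrt{1-\alpha}}\right).
\label{eq:alpha0}
\end{equation}
It is positive for every $\beta$ and tends to $1/2$ as $\beta\to0$.

\begin{theorem}\label{th:2}
Let $\beta>0$ and $0<\alpha<1$.
\begin{itemize}
\item[(i)] Every SS with weights $|\psi(\sigma)|^2=\mu(\sigma)$ and arbitrary phases has $\mathcal E_A\le S_{1/2}(A)$. Hence $\limsup\mathcal E_A/N\le e(\alpha,\beta)$ almost surely.
\item[(ii)] If condition~(\ref{eq:C}) holds, then for every deterministic sequence $t_N\to\infty$,
\begin{equation}
\frac1N\,\mathcal E_A(\psi_{t_N})\to e(\alpha,\beta)\quad\text{in probability}.
\end{equation}
\item[(iii)] Condition~(\ref{eq:C}) holds whenever $\alpha<\alpha_0(\beta)$.
\end{itemize}
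\end{theorem}

The proof is in Appendix~\ref{app:B}. The time may diverge arbitrarily slowly, and no randomness is used beyond the couplings. In the range of part (ii), the SK dynamics produces the largest negativity density that the Gibbs weights allow.

\textit{Relation to the EA order parameter}. To compare with Eq.~(\ref{eq:TK}), consider the number of bits per spin in a block that is macroscopic but small:
\begin{equation}
\varepsilon(\beta)=\lim_{\alpha\downarrow0}\frac{e(\alpha,\beta)}{\alpha\ln2}.
\end{equation}
By Theorem~\ref{th:2}(iii), this describes the state~(\ref{eq:state}) at every temperature.

\begin{theorem}\label{th:3}
The limit exists and depends only on $\beta$ and the Parisi order parameter $x_\beta$ of the ordinary SK model:
\begin{equation}
\varepsilon(\beta)\ln2=2\,\Phi^{\beta/2}_{\min(2x_\beta,1)}(0,0)-\Phi^\beta_{x_\beta}(0,0)+\frac{\beta^2}{2}\int_0^1\big(x_\beta(q)-\tfrac12\big)_+dq .
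\label{eq:eps}
\end{equation}
It satisfies
\begin{equation}
1-\qEA\;\le\;\varepsilon(\beta)\;\le\;\log_2\!\left(1+\sqrt{1-\qm}\right).
\label{eq:bounds}
\end{equation}
For $\beta\le1$ we have $\varepsilon(\beta)=1$. For $\beta>1$ we have $1-\qEA<\varepsilon(\beta)<1$.
\end{theorem}

The proof is in Appendix~\ref{app:C}. The linear law~(\ref{eq:TK}) thus survives as a lower bound, which is never attained in the glass phase. The negativity per spin locates the transition exactly, although all the local moments vanish.

\textit{Susceptibility}. Reference~\cite{TK} also relates the negativity to the linear-response susceptibility $\chi=\beta(1-\qEA)$. With this definition, Theorem~\ref{th:3} gives $\chi\le\beta\,\varepsilon(\beta)$. Equality holds precisely for $\beta\le1$, where $\chi$ follows the Curie law.

\section{Conclusions}\label{sec:concl}

We have extended the relation between negativity and spin-glass order from two configurations to the full Gibbs ensemble of the SK model, and from single spins to macroscopic blocks. The exact relation is Eq.~(\ref{eq:e}), which reduces to Eq.~(\ref{eq:eps}) for small blocks.

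The entropy formula holds for every block fraction and temperature, as does the negativity formula for the doubled state. For the state~(\ref{eq:state}) we have proved equality at late times under condition~(\ref{eq:C}). When that condition fails, and also at $t=0$, we have only the upper bound. The exact value in these cases, in particular for the balanced cut, remains open.

\appendix

\section{The two-temperature Parisi formula}\label{app:A}

\textit{Standard tools}. We use the following results, which can be found in Chaps.~1--3 of Ref.~\cite{Book}. Brackets denote Gibbs averages over independent replicas.

\begin{itemize}
\item[(T1)] Let $(u_k)$ be a Poisson process on $(0,\infty)$ with intensity $nu^{-1-n}du$, and let $v_k=u_k/\sum_ju_j$. Let $X_k$ be independent copies of a positive variable $X$, independent of $(u_k)$, with $\E X^n<\infty$. Then the point process $(u_kX_k)$ has the law of $((\E X^n)^{1/n}u_k)$. Moreover, $\ln\sum_ku_k$ has finite variance and $\E\sum_kv_k^2=1-n$.

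\item[(T2)] The Ruelle cascade with parameters $0<x_0<\dots<x_{r-1}<1$ is a family of random positive weights $v_\gamma$ on the leaves $\gamma\in\mathbb N^r$ of a tree. The depth $\gamma\wedge\gamma'$ of the last common ancestor of two samples is at most $p$ with probability $x_p$. Attach independent marks to the nodes, identically distributed at each depth, and let $X_r(\gamma)$ be a function of the marks on the path to $\gamma$. Then $\E\ln\sum_\gamma v_\gamma e^{X_r(\gamma)}=\E X_0$. Here $X_p=x_p^{-1}\ln\E_{p+1}e^{x_pX_{p+1}}$, and $\E_{p+1}$ averages over the mark at depth $p+1$.

\item[(T3)] If the covariances of two centered Gaussian Hamiltonians differ by at most $\delta$, their expected log-partition functions differ by at most $\delta$.

\item[(T4)] Consider random Gibbs measures on a countable set of unit vectors in a Hilbert space, with scalar product $\tilde R$. Add to the Hamiltonian an independent centered Gaussian field of covariance $s_N^2\Gamma(\tilde R)$, where $\Gamma(z)=\sum_{p\ge1}4^{-p}w_p^2z^p$ and $s_N\to\infty$. Suppose that the mean absolute deviation of the log-partition function is $o(s_N^2)$, uniformly in $w\in[0,3]^{\mathbb N}$. Take the $w_p$ independent and uniform on $[1,2]$. Then the $w$-average of the absolute error in each Ghirlanda-Guerra (GG) identity
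\[
m\,\E\langle g\,\tilde R_{1,m+1}^p\rangle=\E\langle g\rangle\,\E\langle\tilde R_{12}^p\rangle+\sum_{l=2}^m\E\langle g\,\tilde R_{1l}^p\rangle
\]
tends to zero. Here $g$ is any bounded function of the overlaps of the first $m$ replicas.

\item[(T5)] A limiting overlap array that satisfies the GG identities is nonnegative and ultrametric~\cite{Ultra}. Suppose that a nondecreasing discretization of its off-diagonal entries takes the values $c_0<\dots<c_r$, each with positive probability. The discretized array then has the law of $(c_{\gamma^l\wedge\gamma^{l'}})_{l\ne l'}$, where the $\gamma^l$ are sampled from a Ruelle cascade. Its parameter $x_p$ is the probability that a discretized entry is at most $c_p$.
\end{itemize}

\textit{Reductions}. The quantity $n^{-1}\ln\sum_aZ(a)^n$ is a Lipschitz function of the standard Gaussians $\sqrt NJ_{ij}$, with constant $\beta\sqrt{N/2}$. By Gaussian concentration it suffices to treat its expectation.

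Add to $-\beta H$ an independent centered Gaussian constant of variance $\beta^2/2$, which leaves that expectation unchanged. The resulting field $U_N(\sigma)$ has covariance $N\beta^2R^2/2$, where $R=N^{-1}\sum_i\sigma_i\sigma_i'$. Let $a^1,a^2,\dots$ be independent uniform configurations of $A$. By (T1),
\begin{equation}
\varphi_N:=\E\ln\sum_kv_k\sum_be^{U_N(a^k,b)}=\frac1n\E\ln\sum_aZ(a)^n-\frac{|A|}{n}\ln2 .
\label{eq:lift}
\end{equation}
We must show that
\begin{equation}
\varphi_N/N\to\min_x\mathcal Q(x),\qquad \mathcal Q(x)=\mathcal P(x)+\alpha V_x(0,0)-\frac\alpha n\ln2 .
\label{eq:goal}
\end{equation}

Moving one spin from $B$ to $A$ changes $\varphi_N$ by $O(1)$, because $(z_1+z_2)^n\le z_1^n+z_2^n\le2^{1-n}(z_1+z_2)^n$. Deleting a spin of $B$ changes it by $O(1)$, by (T3). The right side of Eq.~(\ref{eq:goal}) is Lipschitz in $\alpha$. We may therefore assume that $\alpha=K_A/K\in(0,1)$ is rational, that $K$ divides $N$, and that $|A|=\alpha N$.

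\textit{One-spin computations}. Encode a step function $x$ by numbers $0\le q_0\le\dots\le q_r\le1$ and $0<x_0<\dots<x_{r-1}<1$. It equals $0$ on $[0,q_0)$, $x_p$ on $[q_p,q_{p+1})$, and $1$ on $[q_r,1]$. Since empty intervals are allowed, we can arrange that $x_{\ell-1}=n$ for some $1\le\ell\le r$.

On the corresponding cascade, let $z(\gamma)$ and $y(\gamma)$ be independent centered Gaussian fields with covariances $\beta^2q_{\gamma\wedge\gamma'}$ and $\beta^2q^2_{\gamma\wedge\gamma'}/2$. Each is a sum of independent increments along the path to $\gamma$. Attach an independent uniform sign to each node of depth $\ell$, and let $\tau(\gamma)$ be the sign on the path to $\gamma$. Then
\begin{align}
\E\ln\sum_\gamma v_\gamma\,2\cosh z(\gamma)&=\Phi^\beta_x(0,0)-\frac{\beta^2}{2}(1-q_r),\label{eq:o1}\\
\E\ln\sum_\gamma v_\gamma\,e^{\lambda y(\gamma)}&=\frac{\lambda^2\beta^2}{2}\int_0^{q_r}q\,x(q)\,dq,\label{eq:o2}\\
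\E\ln\sum_\gamma v_\gamma\,e^{\tau(\gamma)z(\gamma)}&=\Psi_x(0,0)-\frac{\ln2}{n}-\frac{\beta^2}{2}(1-q_r).\label{eq:o3}
\end{align}
The first two identities follow directly from (T2), whose recursion is the Cole-Hopf solution of Eq.~(\ref{eq:PDE}).

For the third, let $z_p$ be the part of $z$ accumulated up to depth $p$, and start the recursion from $X_r=\tau z_r+\beta^2(1-q_r)/2$. For $p\ge\ell$ it gives $X_p=\tau z_p+\frac{\beta^2}{2}\int_{q_p}^1x$. The next step has parameter $n$ and also averages over $\tau$, so
\[
X_{\ell-1}=\frac1n\ln\cosh(nz_{\ell-1})+\frac{\beta^2}{2}\int_{q_{\ell-1}}^1x=\Psi_x(q_{\ell-1},z_{\ell-1})-\frac{\ln 2}{n}.
\]
On $[0,q_{\ell-1})$ we have $x<n$, and there $\Psi_x$ solves the differential equation in~(\ref{eq:PDE}). The remaining steps are its Cole-Hopf solution, which proves Eq.~(\ref{eq:o3}).

The recursion is additive over independent marks. For a product of independent factors of these three types, the right sides therefore add.

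\textit{Upper bound}. Take independent copies $z_i$ of $z$ for all sites, and independent copies $\tau_i$ of $\tau$ for $i\in A$. With $\sigma=((\tau_i(\gamma))_{i\in A},b)$, define
\[
\phi(s)=\E\ln\sum_{\gamma,b}v_\gamma\exp\Big[\sqrt s\,\big(U_N(\sigma)+\sqrt N\,y(\gamma)\big)+\sqrt{1-s}\sum_i\sigma_iz_i(\gamma)\Big].
\]
The $s$-derivative of the covariance of the exponent is $N\beta^2(R-q_{\gamma\wedge\gamma'})^2/2$. Gaussian integration by parts gives
\[
\phi'(s)=\frac{N\beta^2}{4}\Big[(1-q_r)^2-\E\big\langle(R-q_{\gamma\wedge\gamma'})^2\big\rangle\Big]\le\frac{N\beta^2}{4}(1-q_r)^2 .
\]
At $s=1$ we apply (T2) conditionally on $U_N$. The step with parameter $n$ averages $Z(a)^n$ over $a$, so $\phi(1)=\varphi_N+\frac{N\beta^2}{2}\int_0^{q_r}qx\,dq$. At $s=0$, Eqs.~(\ref{eq:o1}) and (\ref{eq:o3}) give
\[
\frac{\phi(0)}{N}=\Phi^\beta_x(0,0)+\alpha V_x(0,0)-\frac\alpha n\ln2-\frac{\beta^2}{2}(1-q_r).
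\]
Since $\frac14(1-q_r)^2-\frac12(1-q_r)=-\frac12\int_{q_r}^1q\,dq$, we obtain $\varphi_N/N\le\mathcal Q(x)$. Step functions are dense, so $\varphi_N/N\le\min\mathcal Q$.

\textit{The cavity functional}. Let $G$ be a random probability measure on a countable set. Suppose that the set carries a positive semidefinite kernel $R$ with constant diagonal $\rho\le1$, and an equivalence relation with indicator $Q$. Given these data, take independent centered Gaussian fields $z_1,\dots,z_K$ of covariance $\beta^2R$ and $y$ of covariance $\beta^2R^2/2$. Draw uniform signs $\tau_1,\dots,\tau_{K_A}$ independently for each equivalence class. Define
\begin{equation}
\mathcal C(G)=\E\ln\Big\langle\prod_{i\le K_A}e^{\tau_iz_i}\prod_{i>K_A}2\cosh z_i\Big\rangle-\E\ln\big\langle e^{\sqrt Ky}\big\rangle+K\beta^2\Big(\frac{1-\rho}{2}-\frac{1-\rho^2}{4}\Big).
\label{eq:cav}
\end{equation}
For a cascade with $R=q_{\gamma\wedge\gamma'}$ and $Q=1\{\gamma\wedge\gamma'\ge\ell\}$, Eqs.~(\ref{eq:o1})--(\ref{eq:o3}) give
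\begin{equation}
\mathcal C(G)=K\,\mathcal Q(x).
\label{eq:cavRPC}
\end{equation}

\begin{lemma}\label{lem:cont}
For each $m$ there is a bounded continuous function $\Lambda_m$ of the entries $(R_{ll'},Q_{ll'})_{l<l'\le m}$ such that $|\mathcal C(G)-\E\langle\Lambda_m\rangle|\le c/\sqrt m$ for all $G$. The constant $c$ depends only on $K_A$, $K$ and $\beta$.
\end{lemma}

\begin{proof}
Sample $m$ replicas. At each one, add independent Gaussian noise to the $z_i$ and to $y$, raising their variances to $\beta^2$ and $\beta^2/2$. Let $X_1,\dots,X_m$ be the resulting values of one of the two integrands in Eq.~(\ref{eq:cav}), and let $\bar X$ be their empirical mean.

Given $G$, the fields and the signs, the $X_l$ are independent and identically distributed. Their mean $M$ is the Gibbs average multiplied by $e^{K\beta^2(1-\rho)/2}$ for the first integrand, and by $e^{K\beta^2(1-\rho^2)/4}$ for the second. These factors account for the last term of Eq.~(\ref{eq:cav}).

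We have $|\ln\bar X-\ln M|\le|\bar X-M|(\bar X^{-1}+M^{-1})$. The Cauchy-Schwarz and Jensen inequalities then give
\[
\E|\ln\bar X-\ln M|\le2\big(\E X_1^2\;\E X_1^{-2}/m\big)^{1/2}.
\]
The two moments depend only on $K_A$, $K$ and $\beta$. Finally, given the replicas, the expectation of $\ln\bar X$ is a continuous function of the off-diagonal entries of $R$ and $Q$, which range over a compact set.
\end{proof}

\textit{Lower bound: adding spins}. On the pairs $(k,b)$ of Eq.~(\ref{eq:lift}), let $R$ be the overlap of the configurations $(a^k,b)$, and put
\[
Q=1\{k=k'\},\qquad \tilde R=(R+3Q)/4 .
\]
Then $\tilde R$ is a scalar product of unit vectors, with values in $[-\frac14,\frac14]\cup[\frac12,1]$. On this set, $Q=1\{\tilde R\ge\frac12\}$ and $R=4\tilde R-3Q$ are continuous functions of $\tilde R$.

Add to $U_N$ the perturbation of (T4) with $s_N=N^{1/3}$, and call the perturbed quantity $\varphi_N(w)$. By (T3), $\varphi_N(w)=\varphi_N+O(N^{2/3})$. We realize the perturbation as $g_0(\sigma)+g_k(\sigma)$. Here $g_0$ has covariance $s_N^2\Gamma(R/4)$, and the $g_k$ are independent with covariance $s_N^2[\Gamma((R+3)/4)-\Gamma(R/4)]$. The latter is a valid covariance, being a power series in $R$ with nonnegative coefficients.

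Let $U'$ have covariance $\beta^2N^2R^2/[2(N+K)]$, and let $G_N(w)$ be the Gibbs measure with weights $v_k\exp(U'+g_0+g_k)$. Up to errors $O(1/N)$ in the covariances,
\begin{itemize}
\item $U_{N+K}$ is $U'+\sum_{i\le K}\sigma_{N+i}z_i$, and
\item $U_N$ is $U'+\sqrt K\,y$.
\end{itemize}
Replacing the perturbation for $N+K$ spins by the one for $N$ spins changes covariances by $O(N^{-1/3})$. The $K_A$ new slow spins are independent uniform signs attached to each $k$, and the other new spins are summed over. Hence (T3) gives, uniformly in $w$,
\[
\varphi_{N+K}(w)-\varphi_N(w)=\mathcal C(G_N(w))+o(1).
\]
Averaging over $w$ and summing these increments, we find
\begin{equation}
\liminf\frac{\varphi_N}{N}\ge\frac1K\liminf\E_w\,\mathcal C(G_N(w)).
\label{eq:ASS}
\end{equation}

Given $U'$ and $g_0$, the variables $X_k=\sum_b\exp[(U'+g_0+g_k)(a^k,b)]$ are independent and identically distributed. By (T1), this has two consequences. First, for every $N$ and $w$,
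\begin{equation}
\E\langle Q_{12}\rangle=1-n .
\label{eq:Qn}
\end{equation}
Second, $\ln\sum_ku_kX_k$ has the law of $n^{-1}\ln\E[X_1^n\,|\,U',g_0]+\ln\sum_ku_k$. The first term is an $O(\sqrt N)$-Lipschitz function of standard Gaussians, and the second has a fixed law. The log-partition function $\ln\sum_kv_kX_k$ therefore has mean absolute deviation $O(\sqrt N)=o(s_N^2)$, and (T4) applies.

Enumerate the GG identities with monomial $g$, and let $D_N(w)$ be the sum of their normalized absolute errors with weights $2^{-j}$. Its mean $d_N$ tends to zero, so $D_N\le\sqrt{d_N}$ outside a set of probability at most $\sqrt{d_N}$. The functional $\mathcal C$ is bounded by Lemma~\ref{lem:cont}. We can thus choose $w^N$ such that $D_N(w^N)\to0$ and $\mathcal C(G_N(w^N))\le\E_w\mathcal C(G_N(w))+o(1)$.

Pass to a subsequence along which $\mathcal C(G_N(w^N))$ tends to its lower limit $\mathcal C_\infty$ and the array $\tilde R$ converges in law. The limiting array satisfies the GG identities and Eq.~(\ref{eq:Qn}).

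\textit{Lower bound: identifying the limit}. Fix an even integer $M$ and apply (T5) to $\lfloor M\tilde R\rfloor/M$, with values $0\le c_0<\dots<c_r$. We may then regard the levels of the array as $\gamma^l\wedge\gamma^{l'}$ for a cascade. Let $\ell$ be the first index with $c_\ell\ge1/2$. By Eq.~(\ref{eq:Qn}),
\[
1\le\ell\le r,\qquad x_{\ell-1}=n,\qquad Q_{ll'}=1\{\gamma^l\wedge\gamma^{l'}\ge\ell\}.
\]
Put $\tilde q_p=4c_p$ for $p<\ell$ and $\tilde q_p=4c_p-3$ for $p\ge\ell$. On level $p$ we have $\tilde q_p\le R_{ll'}\le\tilde q_p+4/M$. The sequence $\tilde q_p$ increases, except possibly from $\ell-1$ to $\ell$.

To control that step, consider two groups of $L$ replicas, with level $\ell$ inside each group and level $\ell-1$ between the groups. This event has positive probability in the cascade. The matrix $R$ is positive semidefinite with unit diagonal. Testing it on the vector equal to $1/L$ on one group and $-1/L$ on the other gives
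\[
0\le\frac2L+2\Big(1-\frac1L\Big)\Big(\tilde q_\ell+\frac4M\Big)-2\tilde q_{\ell-1}.
\]
Letting $L\to\infty$ yields $\tilde q_{\ell-1}\le\tilde q_\ell+4/M$.

Thus $q_p=\max_{p'\le p}\tilde q_{p'}$ is a nondecreasing sequence in $[0,1]$, and $|R_{ll'}-q_{\gamma^l\wedge\gamma^{l'}}|\le4/M$. The numbers $q_p$ and $x_p$ define a step function $x^{(M)}$ with $x_{\ell-1}=n$. As $M\to\infty$, the $(R,Q)$ arrays of these cascades converge in law to the limiting array. Lemma~\ref{lem:cont} and Eq.~(\ref{eq:cavRPC}) now give
\[
\mathcal C_\infty=\lim_{M\to\infty}K\mathcal Q(x^{(M)})\ge K\min\mathcal Q .
\]
Together with Eq.~(\ref{eq:ASS}) and the upper bound, this proves Eq.~(\ref{eq:goal}) and Theorem~\ref{th:1}.

\section{From block entropy to negativity}\label{app:B}

\textit{Part (i)}. The trace norm of a matrix is at most the sum of the Euclidean norms of its rows. Hence $\|\psi\|_1\le\sum_a\sqrt{\mu_A(a)}$, and Theorem~\ref{th:1} gives the claim.

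\textit{Part (iii)}. For a distribution $P$ on configurations, let $S_P(A)$ and $S_P(B|A)$ be its Shannon entropy on $A$ and its conditional entropy on $B$. Define
\begin{equation}
f_N(s,s')=\frac1N\max_P\big[s\,S_P(A)+s'S_P(B|A)-\beta\,\E_PH\big].
\label{eq:fN}
\end{equation}
Maximizing first over $P(b|a)$ and then over $P(a)$ gives
\[
Nf_N(s,s')=s\ln\sum_a\Big(\sum_be^{-\beta H(a,b)/s'}\Big)^{s'/s}.
\]
By Theorem~\ref{th:1}, $f_N(s,s')\to f(s,s')$ almost surely when $s>s'$.

Let $P$ be the maximizer at $(2+u,1-u)$. Using it as a trial distribution at $(2,1)$ gives
\[
f_N(2,1)-f_N(2+u,1-u)\ge\frac uN\big[S_P(B|A)-|A|\ln2\big].
\]
The conditional law $P(b|a)$ is the Gibbs law at $\beta'=\beta/(1-u)$. Conditioning each spin of $B$ on all the other spins can only lower its entropy, so
\[
S_P(B|A)\ge\sum_{i\in B}\E_P\,h\big(\beta'(J\sigma)_i\big).
\]
The function $v\mapsto h(\sqrt v)$ has derivative $-\frac12\sech^2\sqrt v$, so it is decreasing and convex. Also, $\sum_i(J\sigma)_i^2\le N\|J\|^2$, where $\|\cdot\|$ is the operator norm. Jensen's inequality gives
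\[
S_P(B|A)\ge|B|\,h\big(\beta'\|J\|\sqrt{N/|B|}\big).
\]
Since $\|J\|\to2$, condition~(\ref{eq:C}) holds for small $u$ whenever $\alpha<\alpha_0(\beta)$.

\textit{Part (ii)}. We need two lemmas. Put $\Lambda=\sum_a\sqrt{\mu_A(a)}$ and $\nu(a)=\sqrt{\mu_A(a)}/\Lambda$.

\begin{lemma}\label{lem:good}
Assume condition~(\ref{eq:C}). With probability tending to one, the set $\mathcal G=\{(a,b):\mu(b|a)\le\nu(a)\}$ has mass at least $1/2$ under the distribution $\nu(a)\mu(b|a)$.
\end{lemma}

\begin{proof}
Suppose that the mass is less than $1/2$, and let $P$ be this distribution conditioned on the complement of $\mathcal G$. Its relative entropy with respect to $\nu(a)\mu(b|a)$ is at most $\ln2$. By the chain rule it equals $D_A+D_{B|A}$, the sum of a marginal and a conditional relative entropy. Direct substitution gives
\[
2S_P(A)+S_P(B|A)-\beta\E_PH=Nf_N(2,1)-2D_A-D_{B|A}\ge Nf_N(2,1)-2\ln2 .
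\]
Since $\mu(b|a)>\nu(a)$ on the support of $P$,
\[
S_P(B|A)\le-\E_P\ln\mu(b|a)\le-\E_P\ln\nu(a)=S_P(A)+D_A\le S_P(A)+\ln2 .
\]
Using $P$ in Eq.~(\ref{eq:fN}) we obtain $f_N(2+u,1-u)\ge f_N(2,1)-3\ln2/N$. For large $N$ this contradicts condition~(\ref{eq:C}).
\end{proof}

The next lemma is a weighted form of the truncation argument of Ref.~\cite{HM}. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\begin{lemma}\label{lem:HM}
For matrices $\psi$ and $W$ of the same shape and a positive diagonal matrix $d$,
\[
|\Tr\psi^\dagger W|^2\le\|\psi\|_1\;\|d^{-1/2}\psi\|_2\;\big[\Tr d\,(WW^\dagger)^2\big]^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $W_L$ be obtained from $W$ by replacing each singular value $s$ with $\min(s,L)$. Since $(s-L)_+\le s^2/(4L)$, we have
\[
(W-W_L)(W-W_L)^\dagger\le(WW^\dagger)^2/(16L^2).
\]
Splitting $W=W_L+(W-W_L)$ and applying the Cauchy-Schwarz inequality to the second part gives
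\[
|\Tr\psi^\dagger W|\le L\|\psi\|_1+\frac1{4L}\|d^{-1/2}\psi\|_2\big[\Tr d(WW^\dagger)^2\big]^{1/2}.
\]
Minimizing over $L>0$ proves the claim.
\end{proof}

The amplitudes and the phases of $\psi_t$ depend on the same couplings, so we first separate them. Let $t=t_N\ge8$ and $\delta=1/t$, and write
\[
J=\sqrt{1-\delta}\,J'+\sqrt\delta\,J'',
\]
where $J'$ and $J''$ are independent copies of $J$. Primes on $\mu$, $\nu$, $\Lambda$ and $\mathcal G$ refer to the couplings $J'$.

With probability tending to one, $\|J'\|,\|J''\|\le3$, and hence $\|J-J'\|\le6\sqrt\delta$. On this event,
\begin{equation}
e^{-\eta}\le\mu(\sigma)/\mu'(\sigma)\le e^{\eta},\qquad \eta=6\beta N/\sqrt t .
\label{eq:eta}
\end{equation}
Apply Lemma~\ref{lem:HM} to $\psi=\psi_t$, with $d=\mathrm{diag}(\nu'(a))$ and
\[
W_{ab}=\sqrt{\mu'(b|a)}\;1\{(a,b)\in\mathcal G'\}\;e^{-itH(a,b)} .
\]
The phases here are those of $\psi_t$, built from $J$. Equation~(\ref{eq:eta}) and Lemma~\ref{lem:good} give
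\[
\Tr\psi^\dagger W\ge\tfrac12e^{-\eta/2}\Lambda',\qquad \|d^{-1/2}\psi\|_2\le e^{\eta/2}\Lambda'.
\]
Therefore, with probability tending to one,
\begin{equation}
\mathcal E_A\ge2\ln\Lambda'-3\eta-\ln16-\ln\kappa,\qquad \kappa=\Tr d(WW^\dagger)^2 .
\label{eq:low}
\end{equation}

It remains to bound $\kappa$. Every row of $W$ has norm at most one. So does every column, because $\sum_a|W_{ab}|^2\le\sum_a\nu'(a)=1$ by the definition of $\mathcal G'$. Expand
\[
\kappa=\sum_{a,\tilde a,b,\tilde b}\nu'(a)\,W_{ab}\overline{W_{\tilde ab}}\,W_{\tilde a\tilde b}\overline{W_{a\tilde b}} .
\]
The modulus of each term depends only on $J'$. Its phase is $t\sum_{i\in A,j\in B}(a_i-\tilde a_i)J_{ij}(b_j-\tilde b_j)$. Let $\Delta_A$ and $\Delta_B$ be the Hamming distances from $a$ to $\tilde a$ and from $b$ to $\tilde b$. Averaging over $J''$ multiplies the modulus by $\exp(-8t\Delta_A\Delta_B/N)$.

Put $\theta=t^{-1/3}\le1/2$. A Hamming ball of radius $\theta N$ contains at most $\Omega=e^{Nh_2(\theta)}$ points, where $h_2(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$. We distinguish three groups of terms.
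\begin{itemize}
\item Terms with $\Delta_A<\theta N$ contribute at most $\Omega$, because $\sum_b|W_{ab}W_{\tilde ab}|\le1$.
\item Terms with $\Delta_B<\theta N$ contribute at most $\Omega$. Indeed, $\sum_{\tilde a}|W_{\tilde ab}W_{\tilde a\tilde b}|\le1$, and the sum of $|W_{ab}W_{a\tilde b}|$ over such pairs $(b,\tilde b)$ is at most $\Omega$.
\item The remaining terms contribute at most $2^{|A|}e^{-8t^{1/3}N}\le1$, by the same row bound as in the first group.
\end{itemize}
Thus $\E\kappa\le3\Omega$, and Markov's inequality gives $\kappa\le3N\Omega$ with probability at least $1-1/N$.

Since $J'$ has the law of $J$, Theorem~\ref{th:1} gives $2\ln\Lambda'/N\to e(\alpha,\beta)$ in probability. Equation~(\ref{eq:low}) now shows that, with probability tending to one,
\[
\frac{\mathcal E_A(\psi_t)}{N}\ge e(\alpha,\beta)-\frac{18\beta}{\sqrt t}-h_2(t^{-1/3})-o(1).
\]
Letting $t=t_N\to\infty$ and using part (i) completes the proof of Theorem~\ref{th:2}.

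\section{Bounds in terms of the EA order parameter}\label{app:C}

Throughout this appendix, $n=1/2$.

\textit{The limit}. Let $x^\alpha$ be a minimizer in Eq.~(\ref{eq:F}). Then
\[
\alpha V_{x^\alpha}(0,0)\le e(\alpha,\beta)\le\alpha V_{x_\beta}(0,0).
\]
The functional $V_x(0,0)$ is bounded and continuous, so $\mathcal P(x^\alpha)\to\min\mathcal P$ as $\alpha\to0$. Compactness and the uniqueness of $x_\beta$ give $x^\alpha\to x_\beta$. Hence $\varepsilon(\beta)\ln2=V_{x_\beta}(0,0)$, which is Eq.~(\ref{eq:eps}).

\textit{The local-field process}. From now on $x=x_\beta$, and we drop the indices on $\Phi$, $\Psi$ and $V$. Let $\mathcal B$ be a Brownian motion and let
\[
dY_q=\beta^2x(q)\Phi'(q,Y_q)\,dq+\beta\,d\mathcal B_q,\qquad Y_0=0 .
\]
The optimality of $x_\beta$ implies~\cite{ACprop,JT2}
\begin{equation}
\E\,\Phi'(q,Y_q)^2=q\quad\text{for every $q$ in the support of the Parisi measure.}
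\label{eq:cons}
\end{equation}
Both $\qEA$ and $\qm$ belong to this support.

By Eq.~(\ref{eq:Psi}), we have $|\Psi'|\le1$ and
\[
\partial_q\Psi+\frac{\beta^2}{2}\left(\Psi''+x\Psi'^2\right)=-\frac{\beta^2}{2}(x-\tfrac12)_+(1-\Psi'^2).
\]
Let $\mathcal L=\partial_q+\frac{\beta^2}{2}\partial_y^2+\beta^2x\Phi'\partial_y$ be the generator of $Y$. Subtracting Eq.~(\ref{eq:PDE}) gives
\begin{equation}
\mathcal LV=-\frac{\beta^2}{2}\Big[xV'^2+(x-\tfrac12)_+(1-\Psi'^2)\Big]\le0 .
\label{eq:LV}
\end{equation}

Put $c(q)=\frac{\beta^2}{2}\int_q^1x$ and $g=\Phi-\ln2\cosh y-c(q)$. For $q\ge\qm$ we have $\Psi=2\ln2\cosh(y/2)+c(q)$, and therefore
\begin{equation}
V(q,y)=\ln(1+\sech y)-g(q,y)\qquad(q\ge\qm).
\label{eq:Vtop}
\end{equation}

\textit{Lower bound}. At $q=\qEA$ we have $g=0$ and $\Phi'=\tanh y$. The variable $m=\tanh Y_{\qEA}$ satisfies $\E m^2=\qEA$, by Eq.~(\ref{eq:cons}). It\^o's formula and Eqs.~(\ref{eq:LV}) and (\ref{eq:Vtop}) give
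\[
V(0,0)\ge\E\ln\big(1+\sqrt{1-m^2}\big)\ge(1-\qEA)\ln2 .
\]
The last step holds because $v\mapsto\ln(1+\sqrt{1-v})$ is strictly concave on $[0,1]$ and so lies above its chord. If $\beta>1$, then $\qEA>0$ and $0<m^2<1$ with positive probability. The inequality is then strict.

\textit{Upper bound}. We first show that $g\ge0$ and $|\Phi'|\le|\tanh y|$. The function $g$ vanishes at $q=1$ and solves
\[
\partial_qg+\frac{\beta^2}{2}\big[g''+x(\Phi'+\tanh y)g'\big]=-\frac{\beta^2}{2}(1-x)\sech^2y .
\]
The Feynman-Kac formula shows that $g\ge0$, and that $g(0,0)>0$ unless $x\equiv1$.

The function $k=\tanh y-\Phi'$ vanishes at $q=1$ and at $y=0$. For $y>0$ it solves
\[
\mathcal Lk+\beta^2x\,\sech^2y\;k=-\beta^2(1-x)\tanh y\,\sech^2y\le0 .
\]
The Feynman-Kac formula, stopped at $y=0$, gives $k\ge0$ for $y\ge0$. Since $\Phi$ is even and convex, it follows that $|\Phi'|\le|\tanh y|$. Equation~(\ref{eq:cons}) then yields $\E\tanh^2Y_{\qm}\ge\qm$.

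For $q<\qm$ we have $x<1/2$, and Eq.~(\ref{eq:LV}) gives
\[
\mathcal L\,e^{V/2}=\frac{\beta^2}{4}\big(\tfrac12-x\big)V'^2e^{V/2}\ge0 .
\]
By It\^o's formula, Eq.~(\ref{eq:Vtop}) and Jensen's inequality,
\[
e^{V(0,0)/2}\le\E\sqrt{1+\sech Y_{\qm}}\le\Big(1+\sqrt{1-\qm}\Big)^{1/2}.
\]
This is the upper bound in Eq.~(\ref{eq:bounds}).

\textit{The transition}. If $\beta\le1$, then $\qEA=\qm=0$, and both bounds equal one. Let $\beta>1$. If $\qm>0$, the upper bound is less than one. If $\qm=0$, Eq.~(\ref{eq:Vtop}) gives $V(0,0)=\ln2-g(0,0)<\ln2$. In both cases $\varepsilon(\beta)<1$, which completes the proof of Theorem~\ref{th:3}.

\end{document}
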